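\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\fa{\mathfrak a}
\newcommand\fu{\mathfrak u}
\newcommand\ph{\varphi}
\newcommand\bA{\mathbb A}
\newcommand\cL{\mathcal L}
\newcommand\cS{\mathcal S}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\vol}{vol}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand\qed{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{de}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{re}[theo]{Remark}
\title{Compact quotients of Lorentzian symmetric spaces}
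\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent We give necessary and sufficient conditions for an arbitrary simply connected Lorentzian symmetric space to admit a compact quotient. Semisimple Riemannian factors have no influence on the answer, whereas Euclidean factors can create compact quotients. For algebraic parameters the conditions are decidable, and for Cahen-Wallach factors of real or mixed type they reduce to a short explicit list. We also prove that a compact quotient with an anti de Sitter factor of dimension at least five is, up to a finite covering, either standard or a bundle over a compact anti de Sitter manifold.
\end{abstract}

\tableofcontents

\section{Introduction}

A compact Clifford-Klein form, or compact quotient, of a simply connected pseudo-Riemannian symmetric space $X$ is a manifold $\Gamma\backslash X$, where $\Gamma$ is a discrete group of isometries acting freely, properly and cocompactly. Riemannian symmetric spaces always have such quotients \cite{Bo}. For an indefinite metric, properness is a severe restriction, see, e.g., \cite{Be,Ko,KT}. In Lorentzian signature, Allout and Hanounah \cite{AH} completed a long series of results by showing that every compact locally symmetric manifold is geodesically complete, hence a compact quotient. Thus the following problem, posed by Kath and Olbrich \cite{KO}, asks for the local models of all these manifolds.

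\medskip
{\bf Problem:} Determine the Lorentzian symmetric spaces that possess a compact quotient.
\medskip

Every simply connected Lorentzian symmetric space is a product
$$X=X_0\times\RR^m\times S,$$
where $S$ is a Riemannian symmetric space without Euclidean factor and $X_0$ is a timelike line, a de Sitter space, an anti de Sitter space or a Cahen-Wallach space $X_{p,q}(\lambda,\mu)$ \cite{CW}.

Let us review what is known. De Sitter spaces have no compact quotient \cite{CM}, and anti de Sitter spaces have one exactly in odd dimensions \cite{Ku}. Kath and Olbrich \cite{KO} found a criterion for Cahen-Wallach spaces. They left open the decomposable case, as well as the classification of the quotients. Hanounah, Kath, Mehidi and Zeghib \cite{HKMZ} described the structure of compact quotients of homogeneous plane waves, a class that contains the spaces $X_{p,q}(\lambda,\mu)\times\RR^m$. A de Sitter factor of dimension at least three was excluded in \cite{AH}, where also the four-dimensional case is discussed. For further results, in particular on spaces with a Minkowski factor, see \cite{Al}.

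Theorem~\ref{main} answers the Problem for all $X$. The factor $S$ is irrelevant, and so is $\RR^m$ unless $X_0$ is a Cahen-Wallach space with $p>0$. In that case the answer depends on $m$. For instance, $X_{p,0}(\lambda)\times\RR^m\times S$ has a compact quotient if and only if there is a monic integer polynomial with constant term $\pm1$ that has at most $m$ roots on the unit circle and whose other roots $\nu_1,\dots,\nu_p$ satisfy $|\log|\nu_i||=\tau\lambda_i$ for some $\tau>0$. If $p$, $q$ and $m$ are all positive, the criterion contains a condition that has no counterpart in the indecomposable case. It compares the ranks of a symplectic form on Galois conjugate eigenspaces.

A criterion of this kind produces all examples, but it does not tell us whether a {\it given} space is among them. This difficulty was stressed in \cite{KO}, where some necessary conditions were derived. We remove it for algebraic parameters. Let $p>0$. By Theorem~\ref{alg}, a compact quotient exists if and only if the ratios $\lambda_i/\lambda_j$ are rational, all $\mu_j$ have even multiplicity, and either all $\lambda_i$ have even multiplicity or $\lambda$ consists of blocks
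$$(a,a,2a),\qquad (a,a,b,b,a+b,a+b),\qquad (a,a,a,a),$$
with at most $(q+m)/2$ blocks of the last kind. This is new already for Cahen-Wallach spaces. The list is short because the Galois group involved has to act through a rational reflection group, and only the root system $A_2$ leads to odd multiplicities. As an example, $X_{7,0}(1,1,1,1,1,1,2)$ has no compact quotient, but its product with $\RR^2$ has one. It also follows that the Problem is decidable for algebraic parameters. For $p=0$ the decision rests on the notion of an admissible tuple from \cite{KO}, and we do not claim a closed description of these tuples.

We also study the quotients themselves. For a Cahen-Wallach factor, they virtually fibre over a compact quotient of the non-compact part of $S$ (Prop.~\ref{fibre}). An anti de Sitter factor is harder to handle, since its isometry group is semisimple and the projections of $\Gamma$ to the factors need not be discrete. Theorem~\ref{rigid} says that in dimension $2k+1\ge5$ there are, up to finite coverings, only two possibilities. Either the quotient is a bundle with Riemannian fibres over a compact anti de Sitter manifold, or $\Gamma$ is a lattice in the product of a covering group of $\U(k,1)$ with the isometry group of the Riemannian factor. Hence products contribute no new non-standard examples apart from bundles. In dimension three this dichotomy is false.

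Sections~\ref{S4} and~\ref{S5} build on the structure theory and on two lattice lemmas of \cite{KO}. Section~\ref{S7} combines Zeghib's approximately stable foliations \cite{Z2} and the Morse lemma of Kapovich, Leeb and Porti \cite{KLP} with a leafwise variant of the sharpness theorem of Kassel and Tholozan \cite{KT}.

\subsection*{Some conventions}
A {\it unit polynomial} is a monic polynomial in $\ZZ[x]$ with constant term $\pm1$. Roots are counted with multiplicity, and `conjugate' means Galois conjugate over $\QQ$. By Kronecker's theorem, a root of a unit polynomial is a root of unity or has a conjugate off the unit circle. We write $\chi_A$ for the characteristic polynomial of $A$. If $V$ is an $A$-invariant real vector space, then $V_\nu\subset V_\CC$ is the generalised eigenspace for $\nu\in\CC$. The fixed point set of a group $C$ in $N$ is denoted by $N^C$.

\section{Lorentzian symmetric spaces}
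\subsection{Classification}
For a real symmetric $(n\times n)$-matrix $Q\ne0$ we put
$$X_Q:=\big(\RR\times\RR^n\times\RR,\ 2\,dz\,dt+|dx|^2+\langle Qx,x\rangle\,dt^2\big).$$
Let $\lambda_1,\dots,\lambda_p,\mu_1,\dots,\mu_q$ be positive, $p+q>0$. For
\begin{equation}\label{Q}
Q=\diag(\lambda_1^2,\dots,\lambda_p^2,-\mu_1^2,\dots,-\mu_q^2,0,\dots,0),\qquad n=p+q+m,
\end{equation}
the space $X_Q$ is the product of the Cahen-Wallach space $X_{p,q}(\lambda,\mu)$ and $\RR^m$. The {\it multiplicity} of $\lambda_i$ or $\mu_j$ is the number of its occurrences in $\lambda$ or $\mu$, respectively.

By the de Rham-Wu decomposition and \cite{CW}, a simply connected Lorentzian symmetric space has the form
\begin{equation}\label{dec}
X=X_0\times\RR^m\times S,\qquad S=S_c\times S_{nc},
\end{equation}
where $S_c$ and $S_{nc}$ are Riemannian symmetric spaces of compact and non-compact type. The factor $X_0$ is $(\RR,-dt^2)$, the universal covering of a de Sitter or anti de Sitter space of dimension at least two, or a Cahen-Wallach space.

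If $X_0$ has constant non-zero curvature, then $\Iso(X)=\Iso(X_0)\times\Iso(\RR^m\times S)$, see \cite[Section 2]{AH}. If $X_0\times\RR^m=X_Q$, then $\Iso(X)=\Iso(X_Q)\times\Iso(S_c)\times\Iso(S_{nc})$. Indeed, the Ricci endomorphism is nilpotent on the first factor, positive on the second and negative on the third.

\subsection{The isometry group in the solvable case}\label{iso}
Let $\fa$ be the space of solutions $\beta:\RR\to\RR^n$ of $\ddot\beta=Q\beta$. It carries the symplectic form $\omega(\beta,\beta')=\langle\beta,\dot\beta'\rangle-\langle\dot\beta,\beta'\rangle$. The Heisenberg group $H=\RR\times\fa$ with product
$$(c,\beta)(c',\beta')=(c+c'+\tfrac12\omega(\beta,\beta'),\,\beta+\beta')$$
acts isometrically on $X_Q$ by
$$(c,\beta)\cdot(z,x,t)=\big(z+c-\langle\dot\beta(t),x+\tfrac12\beta(t)\rangle,\ x+\beta(t),\ t\big).$$
Its orbits are the level sets of $t$. The stabiliser of $(0,0,t)$ is the Lagrange subspace $\{\beta\mid\beta(t)=0\}$.

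Let $K$ be the centraliser of $Q$ in ${\rm O}(n)$. An element $(\tau,\ph)\in\RR\times K$ acts on $X_Q$ by $(z,x,t)\mapsto(z,\ph x,t+\tau)$. It normalises $H$ and induces on $\fa$ the symplectic map
$$A=A_{\tau,\ph},\qquad (A\beta)(t)=\ph\,\beta(t-\tau).$$

\begin{lm}
The group $G:=H\rtimes(\RR\times K)$ has index two in $\Iso(X_Q)$.
\end{lm}
\proof The group $G$ is transitive. Up to sign, the curvature tensor is $\sum Q_{ij}(dt\wedge dx_i)\otimes(dt\wedge dx_j)$. Its values span a subspace with radical $\RR\partial_z$, so isometries preserve this line. The stabiliser of the origin in $H$ realises all null rotations about $\partial_z$. Modulo these, the differential of an isometry fixing the origin is $(z,x,t)\mapsto(a^{-1}z,\ph x,at)$ with $\ph\in{\rm O}(n)$. Invariance of the curvature gives $a^2\ph^{-1}Q\ph=Q$. Hence $a=\pm1$ and $\ph\in K$, and both signs occur. \qed

According to (\ref{Q}) we have an $\omega$-orthogonal and $A$-invariant splitting
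$$\fa=\fa_R\oplus\fa_I\oplus\fa_0,\qquad \fa':=\fa_R\oplus\fa_I,$$
into solutions with values in $\RR^p$, $\RR^q$ and $\RR^m$. The map $A$ is semisimple on $\fa'$. On the solutions with values in the $\lambda_i^2$-eigenspace of $Q$ its eigenvalues have modulus $e^{\pm\tau\lambda_i}$, and on $\fa_I$ they have modulus one.

The space $\fa_0$ consists of the functions $b+tc$ with $b,c\in\RR^m$. We identify $\RR^m$ with the isotropic subspace of constant functions. Let $\partial\in{\rm End}(\fa)$ be $d/dt$ on $\fa_0$ and zero on $\fa'$. Then $1-\tau\partial$ is the unipotent part of $A$, and the semisimple part of $A$ acts on $\fa_0$ by $\ph$.

The following notion is a version of the one in \cite[Def.~6.1]{KO}.

\begin{de}
A subspace $V\subset\fa$ is called good if the evaluation $V\to\RR^n$, $\beta\mapsto\beta(t)$, is bijective for every $t\in\RR$. Good subspaces of $\fa'$, $\fa_R$ and $\fa_I$ are defined in the same way. For an $A$-invariant subspace $V$ we denote by $r_V(\nu)$ the rank of the pairing $\omega:V_\nu\times V_{1/\nu}\to\CC$.
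\end{de}

If $\tau>0$ and $V$ is $A$-invariant, it suffices to check goodness for $t\in[0,\tau]$. Hence goodness is an open condition among $A$-invariant subspaces.

\section{Reduction to the solvable case}
\subsection{Factors of constant curvature}

\begin{pr}\label{const}
Let $X$ be as in {\rm(\ref{dec})}, and suppose that $X_0$ is not a Cahen-Wallach space. Then $X$ has a compact quotient if and only if $X_0$ is a timelike line or an anti de Sitter space of odd dimension.
\end{pr}
\proof Put $R=\RR^m\times S$. The spaces $X_0$ named in the statement have compact quotients \cite{Ku}, and so does $R$ \cite{Bo}. This gives existence. Now let $Y=\Gamma\backslash X$ be a compact quotient.

Suppose that $X_0$ is a de Sitter space of dimension at least three. We recall the argument of \cite{CM,AH}. Any two totally geodesic spacelike hyperspheres in $X_0$ intersect. Hence $\Gamma$ acts properly on $R$. Then the quotient of $X_0\times\{r\}$ by a finite group is a closed non-compact subset of $Y$, which is impossible.

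In all remaining cases to be excluded, $X_0$ has constant non-zero curvature and even dimension $d$. After passing to a finite covering we may assume that the parallel subbundle $E\subset TY$ tangent to $X_0$ and its orthogonal complement are oriented. The Pfaffian of the curvature of $E$ is a non-zero constant multiple of $\vol_{X_0}$. By Chern-Weil theory its cohomology class is the same for all metric connections on $E$. There is a metric connection that preserves a timelike line subbundle, and the Pfaffian of its curvature vanishes. Thus $\vol_{X_0}$ is exact on $Y$. Then so is $\vol_Y=\vol_{X_0}\wedge\vol_R$, a contradiction. \qed

\subsection{Semisimple Riemannian factors}

A related argument for a half-Minkowski factor can be found in \cite[Section 5]{AH}.

\begin{pr}\label{fibre}
Every compact quotient of $X_Q\times S_c\times S_{nc}$ is finitely covered by a bundle over a compact quotient of $S_{nc}$ whose fibre is a compact quotient of $X_Q\times S_c$. In particular, some discrete subgroup of $G$ acts properly and cocompactly on $X_Q$.
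\end{pr}
\proof We may assume that $\Gamma$ lies in the identity component of the isometry group. Let $\bar\Gamma$ be its projection to $I:=\Iso(S_{nc})_0$, and let $B$ be the identity component of the closure of $\bar\Gamma$.

The subgroup $H\rtimes\RR$ is connected, solvable and normal. By Auslander's theorem \cite[Thm.~8.24]{Ra}, the closure of the image of $\Gamma$ in $K\times\Iso(S_c)\times I$ has a solvable identity component. The first two factors are compact, so $B$ is solvable. We claim that $B$ is trivial.

The Zariski closure of $B$ is connected, solvable and normalised by $\bar\Gamma$. Suppose that its unipotent radical is non-trivial. Then $\bar\Gamma$ lies in a proper parabolic subgroup \cite{BT} and fixes a point at infinity of $S_{nc}$. The gradient of the corresponding Busemann function is $\bar\Gamma$-invariant and has constant positive divergence. It descends to the compact quotient, contradicting Stokes' theorem.

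Hence the Zariski closure of $B$ is a torus, and a subgroup of finite index in $\bar\Gamma$ centralises $B$. This subgroup acts cocompactly on $S_{nc}$. So every element of $B$ has bounded displacement and is therefore trivial.

Thus $\bar\Gamma$ is a cocompact lattice. By Selberg's lemma we may assume that it is torsion-free, and we obtain the bundle. Its fibre is the quotient of $X_Q\times S_c$ by the kernel of $\Gamma\to\bar\Gamma$. Since $S_c$ is compact, the projection of this kernel to $G$ is discrete and acts properly and cocompactly on $X_Q$. \qed

\section{Proper and cocompact actions in the solvable case}\label{S4}

Throughout this section $Q$ is as in (\ref{Q}). We start with the construction of quotients.

\begin{lm}\label{constr}
Let $\tau>0$, $\ph\in K$, and let $V\subset\fa$ be good. Suppose that $V$ contains a lattice $\Lambda_0$ with $A\Lambda_0=\Lambda_0$ and $\omega(\Lambda_0,\Lambda_0)\subset\ZZ$. Then $X_Q$ has a compact quotient.
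\end{lm}
\proof The subgroup $U=\RR\times V$ of $H$ contains the lattice $\Lambda=\frac12\ZZ\times\Lambda_0$. Since $V$ is good, $(u,t)\mapsto u\cdot(0,0,t)$ is a diffeomorphism $U\times\RR\to X_Q$. In these coordinates $\Lambda$ acts by left translations, and $(\tau,\ph)$ acts by $((c,\beta),t)\mapsto((c,A\beta),t+\tau)$. The group generated by both acts freely and properly, and the quotient is a mapping torus of $\Lambda\backslash U$. \qed

For the converse we use two results of \cite{KO}. The first generalises a theorem of Auslander, see \cite[Props.~3.3, 3.4]{KO}.

\begin{pr}\label{aus}
Let $N$ be a 1-connected nilpotent Lie group, let $K$ be a compact Lie group, and let $\RR\times K$ act on $N$ by semisimple automorphisms. Let $\Gamma\subset N\rtimes(\RR\times K)$ be discrete, and suppose that the closure $\Delta$ of its projection to $\RR$ is $\{0\}$ or $\RR$. Then there is a closed connected abelian subgroup $C\subset\RR\times K$ projecting onto $\Delta$ such that a finite index subgroup $\Gamma_0$ of an $N$-conjugate of $\Gamma$ lies in $N^C\times C$. If $\Delta=\{0\}$, then $\Gamma_0$ is a cocompact subgroup of $U\times C$ for some connected subgroup $U\subset N^C$.
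\end{pr}

The second is \cite[Lemma 4.3]{KO}. In our notation it says that a connected subgroup $U\subset H$ acts properly and cocompactly on every level set of $t$ if and only if $U=\RR\times V$ with $V$ good.

Now let $\Gamma\subset G$ be a discrete subgroup acting properly and cocompactly on $X_Q$. Its projection to $\RR$ is non-trivial, hence dense or infinite cyclic. Compare \cite{HKMZ} for the corresponding alternative for general homogeneous plane waves.

\begin{pr}\label{dense}
If the projection of $\Gamma$ to $\RR$ is dense, then $p=0$ and all $\mu_j$ have even multiplicity.
\end{pr}
\proof For $m>0$ the action of $\RR$ on $H$ is not semisimple, so we separate its two parts. Let $N=H\rtimes\RR$, where $s\in\RR$ acts on $\fa$ by $1-s\partial$. This group is nilpotent. Let $(\tau,\ph)\in\RR\times K$ act on $H\subset N$ through the semisimple part of $A_{\tau,\ph}$ and trivially on $\RR\subset N$. Then
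$$h\cdot(\tau,\ph)\longmapsto(h,\tau)\cdot(\tau,\ph)$$
embeds $G$ as a closed subgroup of $N\rtimes(\RR\times K)$.

We apply Prop.~\ref{aus}. Since $\RR\subset N^C$, the conjugating element can be chosen in $H$. So we may assume that each $(c,\beta)\cdot(\tau,\ph)\in\Gamma$ has $(\tau,\ph)\in C$ and that the $\fa'$-component $\beta'$ of $\beta$ lies in $V:=(\fa')^C$.

Let $V(t)\subset\RR^{p+q}$ be the set of values of $V$ at $t$. Then $\ph V(t)=V(t+\tau)$ for all $(\tau,\ph)\in C$. The group $C$ contains a one-parameter group $\{(s,e^{s\phi})\}$ with $\phi$ antisymmetric. Hence every element of $V$ has the form $t\mapsto e^{t\phi}x$, and $V(t)=e^{t\phi}V(0)$.

Let $x'$ denote the $\RR^{p+q}$-component of $x$. An element of $\Gamma$ as above maps $(x',t)$ to $(\ph x'+\beta'(t+\tau),t+\tau)$. Therefore the distance from $x'$ to $V(t)$ is a continuous $\Gamma$-invariant function on $X_Q$. It must be bounded, so $V(0)=\RR^{p+q}$. Consequently, $Q=\phi^2$ on $\RR^{p+q}$, which proves the assertion. \qed

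\begin{pr}\label{cyclic}
If the projection of $\Gamma$ to $\RR$ is infinite cyclic, then there are $\tau>0$, $\ph\in K$ and a good $A$-invariant subspace $V\subset\fa$ such that
\begin{enumerate}
\item[(i)] $f:=\chi_{A|V}$ is a unit polynomial;
\item[(ii)] $A$ is semisimple on $V_\nu$ for every root $\nu\ne1$ of $f$;
\item[(iii)] $r_V(\nu)=r_V(\nu')$ for conjugate roots $\nu,\nu'$ of $f$.
\end{enumerate}
\end{pr}
\proof The group $\Gamma\cap(H\rtimes K)$ acts properly and cocompactly on each level set of $t$. By Prop.~\ref{aus}, after conjugation, it has a finite index subgroup that is cocompact in $U\times C$, where $C\subset K$ and $U\subset H^C$ is connected. Then $U$ also acts properly and cocompactly on each level set. Thus $U=\RR\times V$ with $V$ good. Since $C$ fixes $V$ pointwise and the values of $V$ fill $\RR^n$, the group $C$ is trivial.

It follows that $\Lambda:=\Gamma\cap H$ contains a lattice of $U$ with finite index. Hence $\Lambda$ is itself a lattice in $U$, and $\Gamma$ normalises $U$. The $\ZZ$-span of $\log\Lambda$ is a lattice in the Lie algebra $\fu$ of $U$, and its $\QQ$-span is a rational form of $\fu$ \cite[Chapter II]{Ra}.

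Choose $\gamma=h\cdot(\tau,\ph)\in\Gamma$ with $\tau>0$. The map $\Ad\gamma$ preserves the lattice just described. It is trivial on the centre of $H$ and induces $A$ on $V\cong\fu/\RR$. This proves (i). Replacing $\gamma$ by a power, we may assume that no root of unity other than $1$ is a root of $f$.

For $\nu\ne1$, the generalised eigenspace $\fu_\nu$ of $\Ad\gamma$ projects isomorphically to $V_\nu$, and the Lie bracket corresponds to $\omega$. Field automorphisms of $\CC$ act semilinearly on $\fu_\CC$, commute with $\Ad\gamma$ and preserve the bracket. Hence both $r_V(\nu)$ and the semisimplicity of $A$ on $V_\nu$ depend only on the conjugacy class of $\nu$. This gives (iii). Each root $\nu\ne1$ has a conjugate $\nu'$ off the unit circle. Since $V_{\nu'}\subset(\fa_R)_\CC$, we obtain (ii). \qed

The next lemma removes the Euclidean factor from a good subspace.

\begin{lm}\label{remove}
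Let $\tau>0$, and let $V\subset\fa$ be good and $A$-invariant. Then there is a good $A$-invariant subspace $V'\subset\fa'$ such that
$$\chi_{A|V}=\chi_{A|V'}\cdot\chi_{\ph|\RR^m}.$$
If $A$ is semisimple on $V_\nu$, then $V'_\nu\subset V_\nu\subset(\fa'\oplus\RR^m)_\CC$.
\end{lm}
\proof The space $V$ is invariant under both Jordan components of $A$. Thus $B:=\partial V$ is a $\ph$-invariant subspace of $V\cap\RR^m$. For $v\in V$ write $v=v'+v_0$ with $v'\in\fa'$ and $v_0\in\fa_0$. Then $v_0\in\RR^m+tB$. Therefore the map
$$V\longrightarrow\RR^m/B,\qquad v\longmapsto v_0(t)+B,$$
does not depend on $t$. It is surjective since $V$ is good, and it intertwines $A$ and $\ph$. Its kernel $V^\flat$ contains $B$, and $\dim V^\flat/B=p+q$.

Suppose that $v\in V^\flat$ and $v'(t_0)=0$ for some $t_0$. The constant function $v_0(t_0)$ lies in $B\subset V$, and $v-v_0(t_0)$ vanishes at $t_0$. Hence $v=v_0(t_0)\in B$. This shows that $v\mapsto v'$ maps $V^\flat/B$ isomorphically onto a good subspace $V'\subset\fa'$. The filtration $B\subset V^\flat\subset V$ yields the formula for the characteristic polynomial.

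If $A$ is semisimple on $V_\nu$, then $B_\nu=\partial V_\nu=0$. This gives the second inclusion. The $\fa_0$-component of an element of $V^\flat_\nu$ lies in $B_\nu+tB_\nu=0$, which gives the first. \qed

\section{The general case}\label{S5}
\subsection{Preliminaries}

We will use the following facts \cite[Lemmas 5.1, 7.1]{KO}. A semisimple real linear map whose characteristic polynomial is a unit polynomial stabilises a lattice. If the map also preserves a symplectic form, then the lattice can be chosen such that the form is integral on it.

We have to deal with forms that are degenerate. By Prop.~\ref{cyclic}, their ranks on conjugate eigenspaces must agree. We will achieve this by a perturbation.

\begin{lm}\label{rank}
Let $h$ be a Hermitian form of rank $d$ on a complex vector space, and let $E$ be an $e$-dimensional subspace on which $h$ has rank $r_0$. If $r_0\le r\le\min(d,e)$, then there are $e$-dimensional subspaces arbitrarily close to $E$ on which $h$ has rank $r$.
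\end{lm}
\proof It suffices to treat $r=r_0+1$. Write $E=E_0\oplus E_1$, where $E_0\ne0$ is the radical of $h|_E$. On $E_1^\perp$ the form has rank $d-r_0>0$, so there is $w\in E_1^\perp$ with $h(w,w)\ne0$. Choose a basis $u_1,\dots,u_s$ of $E_0$ with $h(w,u_i)=0$ for $i\ge2$, and replace $u_1$ by $u_1+\varepsilon w$. For small real $\varepsilon\ne0$ the new vector is non-isotropic and orthogonal to $E_1,u_2,\dots,u_s$. \qed

\subsection{The main theorem}

In the following statement, $\fa_I$ is the space of solutions of $\ddot\beta_j=-\mu_j^2\beta_j$, $j=1,\dots,q$. For $\tau>0$ and $\ph\in{\rm O}(q)$ commuting with $\diag(\mu)$ we consider $A=A_{\tau,\ph}$ on $\fa_I$, and we put $d(\nu):=\dim(\fa_I)_\nu$.

\begin{theo}\label{main}
Let $X=X_0\times\RR^m\times S$ be a simply connected Lorentzian symmetric space, decomposed as in {\rm(\ref{dec})}.
\begin{enumerate}
\item If $X_0$ is a timelike line or an anti de Sitter space of odd dimension, then $X$ has a compact quotient.
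\item If $X_0$ is a de Sitter space or an anti de Sitter space of even dimension, then $X$ has no compact quotient.
\item If $X_0=X_{p,q}(\lambda,\mu)$, then $X$ has a compact quotient if and only if there are $\tau$ and $\ph$ as above, a good $A$-invariant subspace $V_I\subset\fa_I$ and a unit polynomial $f$ with the following properties.
\begin{enumerate}
\item[(a)] The polynomial $f$ has at most $q+m$ roots on the unit circle. It has exactly $p$ further roots, and these can be numbered such that $|\log|\nu_i||=\tau\lambda_i$.
\item[(b)] The polynomial $\chi_{A|V_I}$ divides $f$ in $\RR[x]$.
\item[(c)] If $\nu,\nu'$ are conjugate roots of $f$ on the unit circle, then $r_{V_I}(\nu)\le d(\nu')$.
\end{enumerate}
\end{enumerate}
\end{theo}

\proof The first two assertions are Prop.~\ref{const}. For the third we write $X_0\times\RR^m=X_Q$.

\medskip
{\sl Necessity.} By Prop.~\ref{fibre} some discrete subgroup $\Gamma\subset G$ acts properly and cocompactly on $X_Q$.

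If its projection to $\RR$ is dense, then $p=0$ and $-\diag(\mu)^2=\phi^2$ for an antisymmetric matrix $\phi$, by Prop.~\ref{dense}. We take $\tau=1$, $\ph=e^{\phi}$, $V_I=\{e^{t\phi}x\mid x\in\RR^q\}$ and $f=(x-1)^q$. Since $A$ is the identity on $V_I$, all conditions hold.

Otherwise let $\tau,\ph,V,f$ be as in Prop.~\ref{cyclic}, and let $V'$ be as in Lemma~\ref{remove}. We decompose $V'$ according to the value of $|\log|\nu||$ for the eigenvalues $\nu$ of $A$. The summand for the value $0$ is $V_I:=V'\cap\fa_I$. The summand for $\tau\lambda_i$ consists of solutions with values in the $\lambda_i^2$-eigenspace of $Q$. Since $V'$ is good, evaluation at any $t$ maps the summands bijectively onto $\RR^q$ and onto these eigenspaces, respectively. Hence $V_I$ is good, and Lemma~\ref{remove} gives (a) and (b).

Condition (c) is trivial for $\nu=1$. For $\nu\ne1$, Prop.~\ref{cyclic} and Lemma~\ref{remove} yield
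$$r_{V_I}(\nu)\le r_V(\nu)=r_V(\nu')\le d(\nu').$$
The last inequality holds because $V_{\nu'}$ and $V_{1/\nu'}$ lie in $(\fa_I\oplus\RR^m)_\CC$, and $\RR^m$ is the radical of $\omega$ on this space.

\medskip
{\sl Sufficiency.} Since $S$ has a compact quotient, it suffices to consider $X_Q$. Multiplying $f$ by a power of $x-1$, we may assume that $\deg f=p+q+m$. Then
$$f=f_R\cdot\chi_{A|V_I}\cdot f_0,\qquad f_R=\prod_{i=1}^p(x-\nu_i),$$
where $f_0$ is a real polynomial of degree $m$ with all roots on the unit circle.

Choose $\ph_0\in{\rm O}(m)$ with characteristic polynomial $f_0$. Choose also a real normal matrix with characteristic polynomial $f_R$, and write it as $\ph_Re^{-\tau D}$, where $\ph_R$ is orthogonal, $D$ is symmetric and the two commute. By (a) we may assume that $D^2=\diag(\lambda)^2$. The subspace $V_R=\{e^{tD}x\mid x\in\RR^p\}$ of $\fa_R$ is good and isotropic.

We extend $A$ to $\fa$ by means of $\ph_R\oplus\ph\oplus\ph_0\in K$. Then
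$$V:=V_R\oplus V_I\oplus\RR^m$$
is good and $A$-invariant, and $\chi_{A|V}=f$. It is contained in $W:=\fa'\oplus\RR^m$, on which $A$ is semisimple.

We now perturb the subspaces $V_\nu\subset W_\nu$, compatibly with complex conjugation, so that $r_V$ becomes constant on every conjugacy class $Z$ of roots of $f$. If $Z$ does not meet the unit circle, then $r_V=0$ on $Z$. If $Z=\{1\}$ or $Z=\{-1\}$, there is nothing to do either. In the remaining case $Z$ contains a non-real point of the unit circle and is therefore stable under $\nu\mapsto1/\nu$. Let $e$ be the common multiplicity of its elements in $f$, and put
$$r:=\max\{r_{V_I}(\nu)\mid\nu\in Z,\ |\nu|=1\}\le e.$$

Let $\nu\in Z$ with $|\nu|=1$ and $\Im\nu>0$. The Hermitian form $i\omega(u,\bar v)$ has rank $d(\nu)$ on $W_\nu$ and rank $r_{V_I}(\nu)\le r$ on $V_\nu$. By (c) we have $r\le d(\nu)$. So Lemma~\ref{rank} provides a perturbation of $V_\nu$ on which the rank is $r$. We replace $V_{\bar\nu}$ by its complex conjugate.

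Let $\nu\in Z$ with $|\nu|>1$. The pairing of $V_\nu$ with $V_{1/\nu}$ is zero, whereas that of $W_\nu$ with $W_{1/\nu}$ is perfect. Hence there is a linear map $\Phi_\nu:V_\nu\to W_\nu$ such that $\omega(\Phi_\nu\,\cdot\,,\cdot)$ has rank $r$ on $V_\nu\times V_{1/\nu}$. We choose these maps such that $\Phi_{\bar\nu}=\overline{\Phi_\nu}$. We replace $V_\nu$ by $(1+\varepsilon\Phi_\nu)V_\nu$ and keep $V_{1/\nu}$.

If all perturbations are small, the resulting $A$-invariant subspace is still good. We denote it again by $V$. Write $V=V^0\oplus V^1$, where $V^0$ is the radical of $\omega|_V$ and $V^1$ is an $A$-invariant complement. Then
$$\chi_{A|V^1}=\prod_\nu(x-\nu)^{r_V(\nu)},$$
where $\nu$ runs over the distinct roots of $f$. Since $r_V$ is constant on conjugacy classes, this is a unit polynomial, and so is $\chi_{A|V^0}$. By the facts recalled above, $V^0$ and $V^1$ contain $A$-stable lattices on which $\omega$ is integral. Their sum satisfies the assumptions of Lemma~\ref{constr}. \qed

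\begin{re}{\rm
For $m=0$, Condition (c) follows from (a) and (b). Indeed, $r_{V_I}(\nu)$ is at most the multiplicity of $\nu$ in $f$, which then equals $\dim(V_I)_{\nu'}$. In this case the theorem is another form of \cite[Thm.~7.9]{KO}.}
\end{re}

\begin{co}\label{pure}
\begin{enumerate}
\item $X_{p,0}(\lambda)\times\RR^m\times S$ has a compact quotient if and only if some unit polynomial has at most $m$ roots on the unit circle and exactly $p$ further roots $\nu_i$, where $(|\log|\nu_i||)_{i}$ is proportional to $\lambda$.
\item $X_{0,q}(\mu)\times\RR^m\times S$ has a compact quotient if and only if $X_{0,q}(\mu)$ has one.
\end{enumerate}
\end{co}
\proof For $q=0$, Conditions (b) and (c) are empty. For $p=0$, all roots of $f$ are roots of unity, so $A^j$ is the identity on $V_I$ for some $j>0$. Then $j\tau$, $\ph^j$, $V_I$ and $(x-1)^q$ satisfy the conditions with $m=0$. \qed

\section{Algebraic parameters}

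We first determine the unit polynomials for which the logarithms of the moduli of the roots are rationally related. Rational reflection groups have been applied to other questions on conjugate algebraic numbers in \cite{BDEPS}.

\begin{lm}\label{galois}
Let $f$ be a unit polynomial such that the numbers $\log|\nu|$, where $\nu$ runs over the roots of $f$, span a one-dimensional vector space over $\QQ$. Then the multiset of these numbers is invariant under multiplication by $-1$, or it is a union of multisets of the form
$$\{0\},\qquad\{a,a,-2a\},\qquad\{a,a,b,b,c,c\}\quad\mbox{with } a+b+c=0.$$
\end{lm}
\proof Let $F\subset\CC$ be the splitting field of $f$, let $\mathcal G$ be its Galois group, and let $\kappa\in\mathcal G$ be complex conjugation. Let $E$ be the subspace of $\mathcal O_F^*\otimes\QQ$ spanned by the roots of $f$, written additively. The images of the roots form a $\mathcal G$-invariant multiset $\mathcal R$ in $E$. We fix a $\mathcal G$-invariant positive definite scalar product on $E$ with rational values.

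The map $\ell=\log|\cdot|:E\to\RR$ is $\QQ$-linear and has a one-dimensional image. A unit $u$ has modulus one if and only if $u\bar u=1$. Hence $\ker\ell$ is the $(-1)$-eigenspace of $\kappa$. Consequently, $\kappa$ acts as $-s_\alpha$, where $s_\alpha$ is the orthogonal reflection along some $\alpha\in E$, and $\ell$ is a multiple of $\langle\alpha,\cdot\rangle$.

Let $\Sigma$ be the $\mathcal G$-orbit of $\alpha$. For each $\beta\in\Sigma$, the map $-s_\beta$ is induced by an element of $\mathcal G$. By Kronecker's theorem no non-zero vector is orthogonal to $\Sigma$, so $\Sigma$ spans $E$. Moreover, $\Sigma\ne\{\alpha\}$ because units have norm $\pm1$.

If $-\alpha\in\Sigma$, then $\ell(\mathcal R)$ is invariant under multiplication by $-1$. Assume now that $-\alpha\notin\Sigma$. Then $\Sigma$ contains no pair of opposite vectors. Let $\theta$ be the angle between two distinct elements $\beta,\beta'\in\Sigma$. These have equal length, so $\cos\theta$ is rational and different from $\pm1$. Since $s_\beta s_{\beta'}$ has finite order, $2\cos\theta$ is an algebraic integer. Thus $\cos\theta\in\{0,\frac12,-\frac12\}$.

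If $\cos\theta=0$, then $-s_\beta\beta'=-\beta'$ lies in $\Sigma$. If $\cos\theta=\frac12$, then $-s_\beta\beta'=\beta-\beta'$ and $-s_{\beta'}\beta=\beta'-\beta$ lie in $\Sigma$. Both cases are excluded. Hence $\cos\theta=-\frac12$, and $-s_\beta\beta'=-\beta-\beta'\in\Sigma$. A fourth vector cannot have negative scalar product with each of three vectors whose sum is zero.

It follows that $\Sigma=\{\beta_1,\beta_2,\beta_3\}$ with $\beta_1+\beta_2+\beta_3=0$. The map $-s_{\beta_i}$ fixes $\beta_i$ and exchanges the other two vectors. By means of the coordinates $\langle\beta_i,\cdot\rangle$ we identify $E$ with $\{x\in\QQ^3\mid x_1+x_2+x_3=0\}$. Then $\mathcal G$ acts by all permutations of the coordinates, and $\ell$ is a multiple of one coordinate. Finally, $\mathcal R$ is a union of orbits, and the orbits with one, three and six elements give the multisets in the statement. \qed

We will also use the Gelfond-Schneider theorem \cite[Thm.~1.4]{Wa}: a quotient of two non-zero logarithms of algebraic numbers is rational or transcendental.

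\begin{theo}\label{alg}
Let $p>0$, and suppose that all $\lambda_i$ and $\mu_j$ are algebraic numbers. Then $X_{p,q}(\lambda,\mu)\times\RR^m\times S$ has a compact quotient if and only if all ratios $\lambda_i/\lambda_j$ are rational, all $\mu_j$ have even multiplicity, and one of the following conditions holds.
\begin{enumerate}
\item[(i)] All $\lambda_i$ have even multiplicity.
\item[(ii)] Up to order, $\lambda$ consists of blocks $(a,a,2a)$, blocks $(a,a,b,b,a+b,a+b)$, and at most $(q+m)/2$ blocks $(a,a,a,a)$. The values of $a$ and $b$ may vary from block to block.
\end{enumerate}
\end{theo}

\proof {\sl Necessity.} Let $\tau,\ph,V_I,f$ be as in Theorem~\ref{main}. Each $\tau\lambda_i$ is a non-zero logarithm of an algebraic number. Hence the ratios $\lambda_i/\lambda_j$ are rational, as in \cite[Prop.~5.5]{KO}.

Suppose that $\mu_j$ has odd multiplicity. Then $\ph$ has an eigenvector $w$ with eigenvalue $\pm1$ in the corresponding eigenspace of $\diag(\mu)$. The map $\beta\mapsto\langle\beta,w\rangle$ is non-zero on the good subspace $V_I$. Up to sign, it intertwines $A$ with the shift by $\tau$ on the solutions of $\ddot y=-\mu_j^2y$. Thus one of the numbers $\pm e^{\pm i\tau\mu_j}$ is a root of $f$, and $i\tau\mu_j$ is a logarithm of an algebraic number. But $i\tau\mu_j/(\tau\lambda_1)$ is algebraic and not rational, a contradiction.

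Now apply Lemma~\ref{galois} to $f$. The first alternative gives (i). In the second, we take absolute values of the non-zero entries. A multiset $\{a,a,b,b,c,c\}$ without zeros gives a block of length six. The multiset $\{a,a,-a,-a,0,0\}$ gives a block of length four and accounts for two of the at most $q+m$ roots on the unit circle. This proves (ii).

\medskip
{\sl Sufficiency.} Rescaling $(\lambda,\mu)$ does not change the space, so we may assume that the $\lambda_i$ are integers. We first construct a unit polynomial $f_1$ whose roots off the unit circle are as required in (a).

In case (i) put $\epsilon=(3+\sqrt5)/2$ and $\tau=\log\epsilon$. Let $f_1$ have one factor $(x-\epsilon^a)(x-\epsilon^{-a})$ for each pair $(a,a)$ in $\lambda$.

In case (ii) let $\eta_1,\eta_2,\eta_3$ be the roots of $x^3-x-1$, where $\eta_1>1$ and $\eta_3=\bar\eta_2$. For $\tau=\frac32\log\eta_1$ we have
$$(\log|\eta_1|,\log|\eta_2|,\log|\eta_3|)=\tfrac{\tau}{3}\,(2,-1,-1).$$
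A block $(a,a,2a)$ contributes the factor $\prod_i(x-\eta_i^{3a})$ to $f_1$. For integers $a,b,c$ with sum zero consider the unit polynomial
$$g_{a,b,c}(x)=\prod_{\sigma\in\mathfrak S_3}\big(x-\eta_{\sigma(1)}^a\eta_{\sigma(2)}^b\eta_{\sigma(3)}^c\big).$$
The logarithms of the moduli of its roots are $\tau\cdot(a,a,b,b,c,c)$. A block of length six contributes $g_{a,b,-a-b}$, and a block of length four contributes $g_{a,-a,0}$. The latter has exactly one pair of complex conjugate roots on the unit circle.

In both cases $f_1$ has $2j\le q+m$ roots on the unit circle, and conjugate roots among them are equal or complex conjugate.

Since the $\mu_j$ come in pairs, we may identify $\RR^q$ with $\CC^{q/2}$ such that $\diag(\mu)$ is a complex diagonal matrix $M$. The subspace $V_I=\{e^{itM}w\mid w\in\CC^{q/2}\}$ is good. If $\ph$ is unitary and diagonal, then $A$ acts on $V_I\cong\CC^{q/2}$ by $\ph e^{-i\tau M}$, and this is an arbitrary unitary diagonal matrix. We choose it such that $\min(j,q/2)$ of its entries represent pairs of roots of $f_1$ on the unit circle and the others equal $1$.

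Then $f=f_1\cdot(x-1)^{\max(0,\,q-2j)}$ satisfies (a) and (b). It satisfies (c) since $r_{V_I}(\nu)\le d(\nu)=d(\bar\nu)$. \qed

\begin{ex}{\rm
Let $\lambda=(1,\dots,1,2)$, where $1$ occurs $4j+2$ times. Condition (i) fails. The only decomposition as in (ii) consists of one block $(1,1,2)$ and $j$ blocks $(1,1,1,1)$. Hence $X_{4j+3,0}(\lambda)\times\RR^m$ has a compact quotient if and only if $m\ge2j$. So the Euclidean factor needed to create a compact quotient can be arbitrarily large.}
\end{ex}

\begin{co}
There is an algorithm that decides whether a space {\rm(\ref{dec})} has a compact quotient, provided the parameters of a Cahen-Wallach factor are given as algebraic numbers.
\end{co}
\proof By Theorems~\ref{main} and~\ref{alg} and Cor.~\ref{pure}, only the spaces $X_{0,q}(\mu)$ remain. By \cite[Thm.~6.6, Lemma 6.2]{KO}, such a space has a compact quotient if and only if $\mu$ can be split into a part with even multiplicities and a possibly empty part proportional to an admissible tuple $(k_1,\dots,k_d)$ of integers. Admissibility is invariant under scaling. It means that there is a complex $(d\times d)$-matrix $C$ such that $\det\Im(\diag(z^{k_1},\dots,z^{k_d})\,C)\ne0$ for all $|z|=1$. There are finitely many splittings, and for each of them this is a first order statement about the real numbers. It is decidable by Tarski's theorem. \qed

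\section{Quotients with an anti de Sitter factor}\label{S7}
\subsection{The central isometry}

Let $k\ge2$. We consider $\RR^{2k,2}$ with its scalar product, which has two negative directions, and the quadric
$$\bA=\{y\in\RR^{2k,2}\mid\langle y,y\rangle=-1\}.$$
Its universal covering $\tilde\bA$ is the anti de Sitter space of dimension $2k+1$. In this section $G$ denotes $\SO_0(2k,2)$. For a subgroup $L\subset G$, let $\tilde L$ be the group of all lifts of its elements to $\tilde\bA$. The centre of $\tilde G$ contains a lift $\zeta$ of $-1\in G$ such that $\tilde\bA/\langle\zeta\rangle=\bA/{\pm1}$.

Let $R$ be a simply connected Riemannian symmetric space, and let $Y=\Gamma\backslash(\tilde\bA\times R)$ be a compact quotient. Passing to a subgroup of finite index, we assume that $\Gamma\subset\tilde G\times\Iso(R)$ and that $\Gamma$ preserves the orientation of $R$. We denote by $\rho:\Gamma\to G$ the natural homomorphism. A {\it time field} is a $\Gamma$-invariant, future directed, timelike unit vector field $T$ on $\tilde\bA\times R$ that is tangent to the first factor. Time fields exist by a partition of unity argument.

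The next proof uses a cohomological obstruction of the kind developed in \cite{BL,Mo}.

\begin{lm}\label{plane}
No subgroup of finite index in $\rho(\Gamma)$ preserves a totally isotropic plane.
\end{lm}
\proof Otherwise we may assume that $\rho(\Gamma)$ lies in the identity component $P$ of the stabiliser of such a plane. The Lie algebra of $P$ is $\mathfrak{gl}(2,\RR)\oplus\mathfrak{so}(2k-2)\oplus\mathfrak n$. The identity matrix $Z\in\mathfrak{gl}(2,\RR)$ centralises the first two summands and acts on $\mathfrak n$ with eigenvalues $1$ and $2$.

Let $\mathcal T=G/\SO(2k)$ be the bundle of future directed timelike unit vectors of $\bA$. The group $P$ is transitive on $G/(\SO(2k)\times\SO(2))$, and its intersection with $\SO(2k)\times\SO(2)$ projects onto $\SO(2)$. Hence $P$ is transitive on $\mathcal T$, and $\mathcal T=P/\SO(2k-2)$.

The $P$-invariant differential forms on $\mathcal T$ are thus the $\SO(2k-2)$-invariant elements of $\bigwedge(\mathfrak{gl}(2,\RR)\oplus\mathfrak n)^*$. Right multiplication by $\exp(sZ)$ defines a $P$-invariant vector field on $\mathcal T$. The Lie derivative along it is diagonalisable on invariant forms, with kernel $\bigwedge\mathfrak{gl}(2,\RR)^*$. So it is invertible in all degrees greater than $4$. By Cartan's formula, every closed invariant form of such a degree is the differential of an invariant form.

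Since $2k+1\ge5$, the pull-back of $\vol_\bA$ to $\mathcal T$ equals $d\eta$ for a $P$-invariant form $\eta$. A time field is an equivariant map $T:\tilde\bA\times R\to\mathcal T$. We obtain $\vol_Y=d(T^*\eta\wedge\vol_R)$ on $Y$, which is impossible. \qed

Since $\zeta$ is central, it induces an isometry of $Y$. We use the following theorem of Zeghib \cite{Z2}. Let $(f_j)$ be a divergent sequence of isometries of a compact Lorentzian manifold. Call a tangent vector approximately stable if it is a limit of vectors $v_j$ for which $df_j(v_j)$ is bounded. Then, after passing to a subsequence, the approximately stable vectors form the tangent bundle of a Lipschitz foliation by lightlike totally geodesic hypersurfaces. For the case that $R$ is a point, compare the next statement with \cite{Z1}.

\begin{pr}\label{central}
There is a $\zeta$-invariant time field.
\end{pr}
\proof Suppose that some sequence of powers of $\zeta$ diverges in $\Iso(Y)$. Consider Zeghib's foliation for a subsequence. It is invariant under $\zeta$. Its tangent bundle contains $TR$, since $\zeta$ preserves this positive definite subbundle. So it induces a $\Gamma$-invariant foliation of $(\bA/{\pm1})\times R$ by lightlike totally geodesic hypersurfaces tangent to $TR$.

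For a null line $\xi\subset\RR^{2k,2}$, the set $\Sigma_\xi=(\xi^\perp\cap\bA)/{\pm1}$ is a connected lightlike totally geodesic hypersurface. Every lightlike hyperplane in the tangent bundle of $\bA/{\pm1}$ is tangent to one of these. Hence the leaves have the form $\Sigma_\xi\times R$.

If $\xi$ and $\xi'$ are not orthogonal, then $(\xi+\xi')^\perp$ contains a negative vector, and $\Sigma_\xi$ meets $\Sigma_{\xi'}$. Therefore the lines $\xi$ belonging to the leaves are pairwise orthogonal. There is more than one of them, so they span a totally isotropic plane. This plane is $\rho(\Gamma)$-invariant, contradicting Lemma~\ref{plane}.

Thus the closure of $\langle\zeta\rangle$ in $\Iso(Y)$ is compact. It preserves the two factors and the time orientation. We average a time field over this group and normalise the result. \qed

\subsection{The limit set}

We fix a $\zeta$-invariant time field $T$ and regard it as a vector field on $\bA\times R$. The group $\Gamma$ acts on this space, possibly not properly, and the translates of some compact set cover it. If $g$ is the Lorentzian metric, then
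$$h=g+2\,g(T,\cdot)\otimes g(T,\cdot)$$
is a complete $\Gamma$-invariant Riemannian metric. For $r\in R$, let $d_r$ be the distance function of the complete Riemannian metric induced by $h$ on $\bA\times\{r\}$.

Let $\cS$ be the Riemannian symmetric space of $G$, viewed as the set of negative definite planes in $\RR^{2k,2}$. Any two of its points can be written as
$$x=\Span(f_1,f_2),\qquad x'=\Span(\cosh s_i\,f_i+\sinh s_i\,e_i\mid i=1,2),$$
where $e_1,e_2,f_1,f_2$ are orthonormal, the $e_i$ are positive, and $s_1\ge s_2\ge0$. The numbers $s_i=s_i(x,x')$ are the components of the vector-valued distance. We define an equivariant map
$$\pi:\bA\times R\longrightarrow\cS,\qquad\pi(y,r)=\Span(y,T(y,r)).$$
For $R$ a point, the following estimate is a case of the sharpness theorem of \cite{KT}. We need it on a single leaf, on which in general no subgroup of $\Gamma$ acts cocompactly.

\begin{lm}\label{sharp}
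There is a constant $C$ such that for all $y,y'\in\bA$ and $r\in R$, the points $x=\pi(y,r)$ and $x'=\pi(y',r)$ satisfy
$$d_r(y,y')-C\le s_2(x,x')\le s_1(x,x')\le C\,d_r(y,y').$$
\end{lm}
\proof By equivariance and cocompactness, $\pi$ is Lipschitz with respect to $h$. This gives the last inequality. For the same reason, the $h$-lengths of the circles $(\pi(y,r)\cap\bA)\times\{r\}$ are bounded by some constant $C_0$.

For $w\in\bA$ define $\delta(w)\ge0$ such that $\sinh\delta(w)$ is the norm of the component of $w$ in $x^\perp$. The zero set of $\delta$ is the circle $x\cap\bA$. On its complement, the metric of $\bA$ is
$$-\cosh^2\delta\ d\theta^2+d\delta^2+\sinh^2\delta\ g_{S^{2k-1}}.$$
Hence on $\bA\times\{r\}$ we have $|d\delta|_h^2=1+2\,d\delta(T)^2\ge1$. The flow of $-\nabla^h\delta/|\nabla^h\delta|_h^2$ therefore has speed at most one, and it decreases $\delta$ at unit rate. By completeness,
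$$d_r(w,\,x\cap\bA)\le\delta(w).$$
Apply this to $w=\cosh s_2\,f_2+\sinh s_2\,e_2\in x'\cap\bA$, for which $\delta(w)=s_2$. Since $y\in x\cap\bA$ and $y'\in x'\cap\bA$, we get $d_r(y,y')\le s_2+2C_0$. \qed

\begin{pr}\label{limit}
There is a compact $\rho(\Gamma)$-invariant set $\cL$ of totally isotropic planes such that every null line of $\RR^{2k,2}$ lies in exactly one element of $\cL$.
\end{pr}
\proof Fix $r\in R$. By Lemma~\ref{sharp}, $\pi(\cdot,r)$ is a quasi-isometric embedding of the proper geodesic space $(\bA,d_r)$ into $\cS$. It is coarsely uniformly regular for the root $s_2$, whose flag manifold consists of the totally isotropic planes. By \cite[Thm.~1.4]{KLP}, the domain of such an embedding is Gromov hyperbolic, and the embedding extends to the Gromov boundary. The extension is continuous at the boundary and sends distinct boundary points to opposite flags.

Let $\cL$ be the image of the boundary. It is the set of limits, in the Grassmannian of planes, of sequences $\pi(y_j,r)$ with $y_j\to\infty$. Opposite planes intersect trivially. Every null line is a limit of lines $\RR y_j$ with $y_j\in\bA$. Since $y_j\in\pi(y_j,r)$, it lies in an element of $\cL$.

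For $r'\in R$, the maps $\pi(\cdot,r)$ and $\pi(\cdot,r')$ are at bounded distance because $\pi$ is Lipschitz. Two sequences in $\cS$ at bounded distance, along which $s_2$ tends to infinity, have the same limit planes. So $\cL$ does not depend on $r$. By equivariance of $\pi$, it is $\rho(\Gamma)$-invariant. \qed

\begin{pr}\label{proper}
The closure $L$ of $\rho(\Gamma)$ in $G$ acts properly on $\bA$.
\end{pr}
\proof The group $L$ preserves $\cL$. Suppose that its action is not proper. Then some divergent sequence $g_j\in L$ stays in a set $\Omega\cdot\SO_0(2k,1)\cdot\Omega$ with $\Omega\subset G$ compact. Using the Cartan decomposition of $\SO_0(2k,1)$ and passing to a subsequence, we write
$$g_j=b_ja_jb_j',\qquad b_j\to b,\quad b_j'\to b'.$$
Here $a_ju_\pm=e^{\pm t_j}u_\pm$ for two fixed non-orthogonal null vectors $u_\pm$, we have $t_j\to\infty$, and $a_j$ is the identity on $W=\Span(u_+,u_-)^\perp$.

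Let $E\in\cL$ be such that $u_-\notin b'E$. There are no totally isotropic subspaces of dimension three, so $b'E\not\subset u_-^\perp$. Hence $b'E\cap u_-^\perp$ is spanned by a vector $w_E+su_-$, where $w_E\in W$ is non-zero and null.

The planes $b_j'E$ contain vectors converging to a vector outside $u_-^\perp$. The directions of their images under $a_j$ converge to $\RR u_+$. They also contain vectors in $u_-^\perp$ converging to $w_E+su_-$, whose images converge to $w_E$. Therefore
$$g_jE\longrightarrow b\cdot\Span(u_+,w_E).$$
The limit belongs to $\cL$ and contains $bu_+$. There is only one such plane, so the line $\RR w_E$ does not depend on $E$.

Every null line of $W$ lies in $b'E$ for some $E\in\cL$. If $u_-\notin b'E$, then this line is $\RR w_E$. The single remaining plane $b'E$ contains at most one line of $W$. Thus $W$ has at most two null lines. But $W$ has signature $(2k-1,1)$ and $k\ge2$, a contradiction. \qed

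\subsection{The structure theorem}

The subgroup $\U(k,1)\subset G$ acts properly and transitively on $\bA$. So every torsion-free cocompact lattice of $\tilde\U(k,1)\times\Iso(R)$ defines a compact quotient of $\tilde\bA\times R$. We call these quotients {\it standard}.

\begin{theo}\label{rigid}
Let $k\ge2$, let $R$ be a simply connected Riemannian symmetric space, and let $Y=\Gamma\backslash(\tilde\bA\times R)$ be a compact quotient. After replacing $\Gamma$ by a subgroup of finite index, at least one of the following holds.
\begin{enumerate}
\item[(i)] The projection $\Gamma_1$ of $\Gamma$ to $\tilde G$ is discrete and defines a compact quotient of $\tilde\bA$. The manifold $Y$ is a bundle over $\Gamma_1\backslash\tilde\bA$ whose fibre is a compact quotient of $R$.
\item[(ii)] The group $\Gamma$ is conjugate to a cocompact lattice of $\tilde\U(k,1)\times\Iso(R)$.
\end{enumerate}
\end{theo}

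\proof We first show that every subgroup of finite index in $\rho(\Gamma)$ acts irreducibly on $\RR^{2k,2}$. Let $W$ be a non-zero proper invariant subspace. Then $W\cap W^\perp$ is invariant and totally isotropic. It is not a plane by Lemma~\ref{plane}. It is not a line, since the element of $\cL$ containing this line would be invariant.

So $W$ is non-degenerate. One of the spaces $W$, $W^\perp$ contains a negative vector while the other contains a positive one. Let $y_W$ be the component of $y$ in $W$. Then $y\mapsto\langle y_W,y_W\rangle$ is an unbounded invariant continuous function on $\bA$. This contradicts the compactness of $Y$.

Consequently, the identity component of the Zariski closure of $\rho(\Gamma)$ acts irreducibly. Di Scala and Leistner \cite{DL} proved that a connected irreducible subgroup of $\SO_0(2k,2)$, $k\ge2$, is the whole group or is conjugate to a subgroup of $\U(k,1)$.

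In the latter case, a finite index subgroup of $\Gamma$ is conjugate to a discrete subgroup of $\tilde\U(k,1)\times\Iso(R)$. This group acts properly and transitively on $\tilde\bA\times R$, so we obtain (ii).

In the former case $\rho(\Gamma)$ is Zariski dense. Then the Lie algebra of $L$ is an ideal in the simple Lie algebra $\mathfrak{so}(2k,2)$. By Prop.~\ref{proper} it is not the whole algebra. Thus $L=\rho(\Gamma)$ is discrete, and it acts properly on $\bA$. By Selberg's lemma we may assume that it is torsion-free, so that the action is free. Then $\Gamma_1\subset\tilde L$ acts freely and properly on $\tilde\bA$. The projection to the first factor induces a bundle $Y\to\Gamma_1\backslash\tilde\bA$. Its fibre is the quotient of $R$ by the kernel of $\Gamma\to\Gamma_1$. Base and fibre are compact since $Y$ is. \qed

\begin{re}{\rm
Case (ii) is not contained in case (i). An irreducible cocompact lattice of ${\rm SU}(k,1)\times{\rm SU}(k,1)$ gives a standard quotient of the product of $\tilde\bA$ with the complex hyperbolic space, and its projection to $G$ is not discrete.

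The assumption $k\ge2$ cannot be dropped. For $k=1$ we have $\bA=\SL(2,\RR)$. The group $\SL(2,\RR)\times\SL(2,\RR)$ acts properly and transitively on the product of $\bA$ with the hyperbolic plane by
$$(g_1,g_2)\cdot(y,r)=(g_1yg_2^{-1},\,g_2r).$$
A torsion-free irreducible cocompact lattice defines a compact quotient for which $\rho(\Gamma)$ is dense in $\SO_0(2,2)$. Neither (i) nor (ii) holds for it.}
\end{re}

\end{document}
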